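\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\overline{\mathbb{Z}}_p}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}

\title{Pseudocharacters and representations modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
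\subjclass[2020]{Primary 11F80, 14M35; Secondary 16R30, 11F33}
\keywords{pseudocharacters, determinants, congruences, orders}

\begin{document}

\begin{abstract}
We show that a $d$-dimensional pseudocharacter modulo $p^{cn}$ always comes
from a representation modulo $p^n$, where $c$ is polynomial in $d$ and no
residual hypothesis is made. For $d=2$ and $p$ odd, the best constant is $c=3$.
We also give a version for split reductive groups.
\end{abstract}

\maketitle

Since the work of Wiles (\cite{Wiles}) and Taylor (\cite{Taylor}), many Galois
representations have been constructed in two steps. Congruences are used to
produce a pseudocharacter, and a representation is then recovered from it. Over
an algebraically closed field the second step is always possible. This is due to
Taylor in characteristic $0$ and to Chenevier (\cite{Chenevier}) in general,
provided that pseudocharacters are understood as \emph{determinants} in
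Chenevier's sense, as they will be here.

Congruences, however, naturally give pseudocharacters with values in $\Zp/p^n$,
where $\Zp$ is the ring of integers of $\Qp$, and over these rings the second
step can fail. It succeeds when the residual representation is irreducible, by
theorems of Nyssen (\cite{Nyssen}), Rouquier (\cite{Rouquier}) and Chenevier
(\cite[Theorem~2.22]{Chenevier}). When the residual representation is
multiplicity free, Bella\"iche and Chenevier (\cite[Chapter~1]{BC}) obtain a
generalized matrix algebra, which need not embed in matrices over the given
ring. Accordingly, residual irreducibility is assumed by Chen, Kiming and Wiese
(\cite{CKW}) when they attach representations to eigenforms modulo $p^n$, and by
Scholze (\cite[Section~5.4]{Scholze}) when he turns his determinants into
representations with coefficients in a Hecke algebra.

This leaves open whether an arbitrary pseudocharacter modulo a high power of $p$
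comes from a representation modulo a comparable power of $p$, uniformly in the
group. The closest quantitative works that we know are those of Bella\"iche,
Chenevier, Khare and Larsen (\cite{BCKL}) on converging sequences of
representations, and of Ophir and Weiss (\cite{OW}) on Ribet's lemma modulo
prime powers. Both start from representations in characteristic $0$, whereas the
pseudocharacters considered here need not lift at all.

We answer the question positively. In the following statements, $\Gamma$ is an
arbitrary profinite group and $n$ is a positive integer.

\begin{uthm}(See Corollary~\ref{cor_padic}.)
Let $D$ be a continuous $d$-dimensional determinant on $\Gamma$ with values in
$\Zp/p^{cn}$, where $c=12d^5$. There is a continuous representation
$\rho:\Gamma\to\GL_d(\Zp/p^n)$ whose associated determinant is $D\bmod p^n$.
\end{uthm}

Some loss of precision is unavoidable, and in dimension $2$ we find it exactly.

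\begin{uthm}(See Theorem~\ref{thm_two} and Proposition~\ref{prop_lower}.)
If $d=2$ and $p$ is odd, then Theorem~1 holds with $c=3$ and with no smaller
constant. For $d\geq2$ and $p>2d$, it fails for every $c<\lfloor d/2\rfloor+1$.
\end{uthm}

We do not know the best constant for $d\geq 3$. As an application, for odd $p$,
every system of Hecke eigenvalues of modular forms modulo $p^{3n}$ has a Galois
representation modulo $p^n$, including the residually Eisenstein ones
(Example~\ref{ex_Hecke}). For the pseudocharacters of V.~Lafforgue
(\cite{Lafforgue}) we prove a result of the same kind, with a constant that is
not explicit.

\begin{uthm}(See Theorem~\ref{thm_G}.)
Let $G$ be a split reductive group over $\Z$ and let $s\geq1$. There is an
integer $c=c(G,s)$ such that every continuous $G$-pseudocharacter of $\Gamma$
with values in $\Zp/p^{cn}$ agrees modulo $p^n$, on the invariants of $s$
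variables, with that of a continuous morphism $\Gamma\to G(\Zp/p^n)$.
\end{uthm}

Section~\ref{Det} collects the facts about determinants that we use. In
Section~\ref{Small}, we show that a determinant factors, after a first loss of
precision, through an algebra with a bounded number of module generators. Such
an algebra is a quotient of an order. In Section~\ref{Orders}, we approximate any
order by a product of matrix algebras, with control on the denominators.
Theorem~1 is deduced in Section~\ref{Main}, and Theorems~2 and~3 are proved in
Sections~\ref{Loss} and~\ref{Red}. The outside results on which Theorem~1 rests
are Vaccarino's theorem on determinants of free rings and Shirshov's finiteness
theorem.

\section{Determinants modulo an element}
\label{Det}

Until the end of Section~\ref{Loss}, $K$ is an algebraically closed field with a
nontrivial non-archimedean absolute value. We write $\Of$ for its valuation
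ring, $\m$ for the maximal ideal and $k$ for the residue field. Algebras are
associative and unital, and $d\geq1$. The ring $\Of$ is Henselian, and its
finitely generated torsion-free modules are free. Since $k$ is infinite, every
$f\in K[t_1,\ldots,t_r]$ satisfies
\begin{equation}\label{eq_Gauss}
\sup_{t\in\Of^r}|f(t)|=\text{the largest absolute value of a coefficient of }f.
\end{equation}
In particular, a polynomial over $\Of/a$ is determined by its values.

\begin{defi}[{See \cite[1.5]{Chenevier}}]
Let $R$ be an $\Of$-algebra and $0\neq a\in\m$. A \emph{$d$-dimensional
determinant on $R$ modulo $a$} is a multiplicative $\Of$-polynomial law
$D:R\to\Of/a$, homogeneous of degree $d$. We define $\Lambda_i$ and $T$ by
\[D(1+tx)=\sum_{i=0}^d\Lambda_i(x)t^i,\qquad T=\Lambda_1.\]
A determinant on a group $\Gamma$ is one on $\Of[\Gamma]$. If $\Gamma$ is
profinite, it is \emph{continuous} if the $\Lambda_i$ are locally constant on
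$\Gamma$.
\end{defi}

A morphism $\rho:R\to M_d(\Of/a)$ has the associated determinant
$\det\circ\rho$. Every $D$ factors through $R/\Ker D$, where $\Ker D$ is a
two-sided ideal, and the Cayley--Hamilton identity holds in this quotient (see
\cite[1.17--1.20]{Chenevier}). By \cite[Lemma~1.19]{Chenevier} and
\eqref{eq_Gauss}, we have
\[\Ker D=\{x\in R\mid \Lambda_i(xy)=0\text{ for all }y\in R\text{ and }i\geq1\}.\]

\begin{thm}[{Vaccarino, see \cite{Vaccarino} and \cite[Theorem~1.15]{Chenevier}}]
\label{thm_Vac}
Let $X$ be a set, and let $E$ be the ring generated by the coefficients of the
characteristic polynomials of all integral noncommutative polynomials in generic
$d\times d$ matrices indexed by $X$. Every $d$-dimensional determinant on the free
ring $\Z\{X\}$, with values in a commutative ring $C$, is obtained from the
determinant of the generic matrices by a ring morphism $E\to C$.
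\end{thm}

Thus any integral polynomial relation among the coefficients of the forms
$\Lambda_i(\sum_jt_jx_j)$ that holds for matrices also holds for $D$.

\begin{lemma}\label{lemma_split}
Every determinant modulo $a$ on $\prod_iM_{d_i}(\Of)$ has the form
$(z_i)\mapsto\prod_i\det(z_i)^{m_i}$, with integers $m_i\geq0$.
\end{lemma}

\begin{proof}
Its restriction to the invertible elements is a character of the group scheme
$\prod_i\GL_{d_i}$ over the local ring $\Of/a$. So it has the stated form there,
with $m_i\in\Z$. It is polynomial on diagonal matrices, so $m_i\geq0$. The
equality extends to all matrices because the generic determinant is not a zero
divisor.
\end{proof}

\section{A determinant almost factors through a small algebra}
\label{Small}

The trace pairing of a $d$-dimensional representation has rank at most $d^2$.
For a determinant modulo $a$, we only know that the larger minors of this
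pairing are small. We use this to bound the size of the faithful quotient, in
the spirit of Sch\"utzenberger's realization of series of finite rank
(\cite{Schutz}).

\begin{lemma}\label{lemma_minors}
Let $S\subset\Of^N$, $r\geq0$ and $\delta>0$, with $|a|<\delta^{r+1}$. Suppose
that all minors of size $r+1$ of matrices with rows in $S$ lie in $a\Of$. Then
there are $s_1,\ldots,s_j\in S$, with $j\leq r$, such that every element of $S$
is within $\delta$ of $Ks_1+\cdots+Ks_j$ for the sup norm.
\end{lemma}

\begin{proof}
Let $M_j$ be the supremum of the absolute values of the minors of size $j$, with
$M_0=1$ and $M_j=0$ for $j>N$. Let $j$ be the least index such that
$M_{j+1}<\delta^{j+1}$. Then $j\leq r$ and $M_{j+1}<\delta M_j$. Choose a minor
$\Delta$ of size $j$, with rows $s_1,\ldots,s_j$, such that
$M_{j+1}<\delta|\Delta|$. Given $s\in S$, subtract from it the combination of
the $s_i$ that agrees with it in the columns of $\Delta$. Up to sign, each
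remaining coordinate is a minor of size $j+1$ divided by $\Delta$.
\end{proof}

\begin{prop}\label{prop_small}
Let $R$ be a finitely generated $\Of$-algebra and $D$ be a $d$-dimensional
determinant on $R$ modulo $a$. Let $\alpha\in\m$, and suppose that we are in one
of the following cases:
\begin{itemize}
\item[(i)] $m=\binom{2d}{d}-1$ and $|a|\leq|\alpha|^{m+2}$;
\item[(ii)] $m=d^2$ and $|a|\leq|d!\,\alpha|^{m+2}$.
\end{itemize}
Then the $\Of$-module $\overline R=R/\Ker(D\bmod\alpha)$ is generated by $m$
elements.
\end{prop}

\begin{proof}
Set $\delta=|a|^{1/(m+2)}$. Let $x_0,\ldots,x_m\in R$, and write
$x(t)=\sum_jt_jx_j$. For $y\in R$ and $1\leq i\leq d$, lift $\Lambda_i(x(t)y)$
to a form $f_{i,y}\in\Of[t_0,\ldots,t_m]$ of degree $i$. For matrices, we have
\[\Lambda_i(x(t)y)=\Tr(\wedge^ix(t)\cdot\wedge^iy).\]
This is a linear combination of $r_i=\binom di^2$ forms that do not depend on
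$y$. By Theorem~\ref{thm_Vac}, the minors of size $r_i+1$ formed from the
coefficient vectors of the $f_{i,y}$, for fixed $i$, therefore lie in $a\Of$.

In case (i), we have $r_1+\cdots+r_d=m$. Applying Lemma~\ref{lemma_minors} for
each $i$, we select at most $m$ forms of positive degree in $m+1$ variables.
They have a common zero $t\in\Of^{m+1}$ with a unit coordinate. At this point,
$|f_{i,y}(t)|\leq\delta\leq|\alpha|$ for all $i$ and $y$.

In case (ii), we do the same for $i=1$ only, and get such a point $t$ with
$|f_{1,y}(t)|\leq\delta$ for all $y$. By Newton's identities, $i!\Lambda_i(z)$ is
an integral polynomial without constant term in $T(z),\ldots,T(z^i)$. Taking
$z=x(t)y$, we find again that $|f_{i,y}(t)|\leq\delta/|d!|\leq|\alpha|$.

In both cases, $x(t)$ maps to $0$ in $\overline R$. Hence
$\dim_k\overline R/\m\overline R\leq m$. Choose $y_1,\ldots,y_m\in\overline R$
spanning this quotient, and let $M=\sum_j\Of y_j$. Let $X$ be a finite set of
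algebra generators of $\overline R$. There is a single $\pi\in\m$ such that
$M+\pi\overline R$ contains $1$ and all the $xy_j$ with $x\in X$. Then
$M+\pi\overline R$ is a left ideal containing $1$, so it equals $\overline R$.
It follows that $\overline R=M+\pi^j\overline R$ for all $j$. As
$\alpha\overline R=0$ and $\alpha\neq0$, we conclude that $\overline R=M$.
\end{proof}

\section{Approximation of orders by split algebras}
\label{Orders}

An \emph{order} is a nonzero $\Of$-algebra $A$ that is free of finite rank as a
module. We write $A_K=A\otimes_\Of K$, and $\rad A$ for the Jacobson radical. A
\emph{split subalgebra} of $A$ is a subalgebra $B$ containing $1$ and isomorphic
to a product $\prod_iM_{d_i}(\Of)$. We denote the matrix units of its $i$th
factor by $E^i_{rs}$, and set $e_i=E^i_{11}$.

\begin{thm}[{Shirshov, see \cite[Section~4.2]{Rowen}}]\label{thm_Shirshov}
Let $A$ be an algebra over a commutative ring $C$, generated by a finite set $Z$
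and satisfying the standard identity of degree $h$. If all words of length at
most $h$ in $Z$ are integral over $C$, then $A$ is a finitely generated
$C$-module.
\end{thm}

\begin{lemma}\label{lemma_max}
Let $B$ be a split subalgebra of an order $A$ that is not contained in a split
subalgebra of larger rank. Then each $e_iAe_i$ is a local ring, and
$e_iAe_j\subset\rad A$ for $i\neq j$.
\end{lemma}

\begin{proof}
Suppose that $e_iAe_i$ is not local. As $\Of$ is Henselian, it contains an
idempotent $f\neq0,e_i$. The elements $E^i_{r1}fE^i_{1s}$ and
$E^i_{r1}(e_i-f)E^i_{1s}$ are two systems of matrix units, and we can enlarge
$B$ by replacing its $i$th factor with two factors. This is excluded.

Let $i\neq j$ and $u\in e_iAe_j$. Suppose that $uAe_i$ contains a unit of
$e_iAe_i$. Then $uu'=e_i$ for some $u'\in e_jAe_i$. The nonzero idempotent $u'u$
of the local ring $e_jAe_j$ must be $e_j$. Adjoining $u$ and $u'$ to $B$ now
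replaces two factors with $M_{d_i+d_j}(\Of)$, which is excluded again. So
$uAe_i\subset\rad(e_iAe_i)$. For every $y\in A$, the element $1-uye_i$ is thus
invertible, and hence so is $1-e_iuy=1-uy$. This shows that $u\in\rad A$.
\end{proof}

In the next proof, we divide generators by the largest amount that keeps their
algebra bounded. This amount is an ultrametric joint spectral radius, as studied
by Breuillard in \cite{Breuillard}.

\begin{prop}\label{prop_order}
Let $A$ be an order and $0\neq b\in\Of$. There exist an order $A'$ with
$A\subset A'\subset A_K$ and a split subalgebra $B$ of $A'$ such that:
\begin{itemize}
\item[(a)] $A\subset B+bA'$;
\item[(b)] if $W$ is an $A_K$-module of finite dimension $r\geq1$ over $K$, then
$b^{r-1}A'w\subset Aw$ for every $w\in W$.
\end{itemize}
\end{prop}

\begin{proof}
We show that $B$ can moreover be taken to contain any given split subalgebra
$B_0$ of $A$, by induction on $\mathrm{rank}\,A-\mathrm{rank}\,B_0$. The
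proposition follows on taking $B_0=\Of$.

Let $Y$ be the set of matrix units of $B_0$, and let the $e_i$ be as above.
Choose a basis of each $e_iAe_j$. If $i=j$, subtract from each basis element $x$
a multiple $\lambda e_i$, where $\lambda\in\Of$ is an eigenvalue of $x$ acting
on $e_iA_Ke_i$. Let $X$ be the finite set of all the resulting elements. Then
$X\cup Y$ generates $A$, and no element of $X\cap e_iAe_i$ is invertible in
$e_iA_Ke_i$.

For $0\neq\mu\in\Of$, let $A_\mu$ be the $\Of$-subalgebra of $A_K$ generated by
$Y$ and $\mu^{-1}X$. Then
\begin{equation}\label{eq_a}
A\subset B_0+\mu A_\mu.
\end{equation}
Fix $h$ such that $A_K$ satisfies the standard identity of degree $h$. For a word
$z$ in $X\cup Y$, let $\deg z$ be its number of letters from $X$, and let
$r(z)\leq1$ be the largest absolute value of its eigenvalues on $A_K$. Since
$|K^\times|$ is divisible, we can choose $\mu\in\Of$ such that $|\mu|$ is the
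largest of $|b|$ and the numbers $r(z)^{1/\deg z}$, where $z$ has length at most
$h$ and $\deg z>0$. By Theorem~\ref{thm_Shirshov}, $A_\mu$ is an order.

We claim that, for $W$ and $w$ as in (b),
\begin{equation}\label{eq_b}
\mu^{r-1}A_\mu w\subset Aw.
\end{equation}
We may assume that $w\neq0$. The module $M=A_\mu w$ is free of rank at most $r$.
Let $M_j$ be the span of the $zw$, for words $z$ of length at most $j$ in
$Y\cup\mu^{-1}X$. The image of $M_0$ in $M/\m M$ is nonzero, and the images of
the $M_j$ increase strictly until they fill $M/\m M$. So $M=M_{r-1}$ by
Nakayama's lemma, which gives \eqref{eq_b}.

If $|\mu|=|b|$, we take $A'=A_\mu$ and $B=B_0$. Otherwise, some word in
$Y\cup\mu^{-1}X$ involving $\mu^{-1}X$ has a unit eigenvalue. Elements of
$\rad A_\mu$ are nilpotent modulo $\m$, so $\mu^{-1}X\not\subset\rad A_\mu$. On
the other hand, if $B_0$ satisfied the hypothesis of Lemma~\ref{lemma_max} in
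$A_\mu$, then that lemma and our choice of $X$ would give
$\mu^{-1}X\subset\rad A_\mu$. So $B_0$ lies in a split subalgebra $B_1$ of
$A_\mu$ of larger rank. (In particular, this case does not occur at the start of
the induction.) Apply the induction hypothesis to $A_\mu$, $B_1$ and $b/\mu$. By
\eqref{eq_a} and \eqref{eq_b}, the resulting $A'$ and $B$ satisfy (a) and (b).
\end{proof}

\section{From determinants to representations}
\label{Main}

We can now prove the existence theorem. Case (i) applies in every
characteristic, while case (ii) gives the polynomial bound.

\begin{thm}\label{thm_main}
Let $R$ be a finitely generated $\Of$-algebra, $D$ be a $d$-dimensional
determinant on $R$ modulo $a$, and $b\in\m$. Suppose that we are in one of the
following cases:
\begin{itemize}
\item[(i)] $m=\binom{2d}{d}-1$ and $|a|\leq|b^{3dm}|^{m+2}$;
\item[(ii)] $m=d^2$ and $|a|\leq|d!\,b^{3dm}|^{m+2}$.
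\end{itemize}
Then there is a morphism of $\Of$-algebras $\rho:R\to M_d(\Of/b)$ such that
$\det\circ\rho=D\bmod b$.
\end{thm}

\begin{proof}
Let $\alpha=b^{3dm}$, and let $\overline D$ be the determinant modulo $\alpha$
induced on $\overline R=R/\Ker(D\bmod\alpha)$. By Proposition~\ref{prop_small},
there is a surjection of modules $\pi:\Of^m\to\overline R$. Fix $v\in\Of^m$ with
$\pi(v)=1$. For each element of a finite generating set of the algebra
$\overline R$, lift left multiplication by this element to an endomorphism of
$\Of^m$. These lifts generate a subalgebra $A\subset M_m(\Of)$, which is an order
by Theorem~\ref{thm_Shirshov}. The map $\varphi(x)=\pi(xv)$ is a surjective
morphism of algebras $A\to\overline R$.

Lift the form $\overline D\circ\pi$ to a form $P$ of degree $d$ with
coefficients in $\Of$, and set $Q(x)=P(xv)$ for $x\in A_K$. Then
\begin{equation}\label{eq_Q}
Q(x)\equiv\overline D(\varphi(x))\pmod\alpha\qquad\text{for }x\in A.
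\end{equation}
Let $A'$ and $B=\prod_iM_{d_i}(\Of)$ be given by Proposition~\ref{prop_order}
for $A$ and $b$.

We first show that $Q$ defines a determinant on $A'$ modulo $b$. Let
$x,y\in A'$. Apply property (b) to $v\in K^m$ and to $(v,yv)\in K^m\oplus K^m$.
We get $x_0,y_0\in A$ such that
\[y_0v=b^{m-1}yv,\qquad x_0v=b^{2m-1}xv,\qquad x_0yv=b^{2m-1}xyv.\]
Since $P$ is homogeneous, it follows that
\[Q(x_0y_0)-Q(x_0)Q(y_0)=b^{d(3m-2)}\bigl(Q(xy)-Q(x)Q(y)\bigr).\]
The left side lies in $\alpha\Of$ by \eqref{eq_Q}, so
$|Q(xy)-Q(x)Q(y)|\leq|b|$. The supremum $M$ of $|Q|$ on $A'$ is finite, and
taking $x=y$ gives $M^2\leq\max(M,|b|)$. Hence $M\leq1$. By \eqref{eq_Gauss}, the
form $Q$ has integral coefficients in a basis of $A'$, and it is multiplicative
modulo $b$ as a polynomial law. Also $Q(1)\equiv1\pmod b$. By
Lemma~\ref{lemma_split}, there are integers $m_i\geq0$ with $\sum_im_id_i=d$ and
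\begin{equation}\label{eq_B}
Q(z)\equiv\prod_i\det(z_i)^{m_i}\pmod b\qquad\text{for }z=(z_i)\in B.
\end{equation}

Next we construct a representation of $A$. We have $B\cap bA'=bB$. Indeed, if an
element of $B\cap bA'$ had an entry $\beta$ with $|\beta|>|b|$ in its $i$th
factor, then $\beta e_i$ would be in $bA'$, and the nonzero idempotent $e_i$
would be in $\m A'$. So property (a) gives a morphism of algebras
\[(\psi_i):A\longrightarrow(B+bA')/bA'=\prod_iM_{d_i}(\Of/b).\]
Let $\psi=\bigoplus_i\psi_i^{\oplus m_i}$. For $x\in A$, choose $z\in B$ with
$x\equiv z\pmod{bA'}$. Then $Q(x)\equiv Q(z)\pmod b$, so \eqref{eq_Q} and
\eqref{eq_B} give $\det\psi(x)=\overline D(\varphi(x))\bmod b$.

It remains to see that $\psi$ vanishes on $\Ker\varphi$. Suppose that
$x\in\Ker\varphi$, $m_i>0$ and $\psi_i(x)\neq0$, and let $z$ be as before. Let
$\beta$ be an entry of $z_i$ of largest absolute value, say in position $(r,s)$.
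Then $|\beta|>|b|$. Put $E=E^i_{sr}$. The element $\beta^{-1}zE$ lies in the
$i$th factor of $B$, where it has rank $1$ and trace $1$. It is congruent to
$\beta^{-1}xE$ modulo $\m A'$. By \eqref{eq_B}, we get
\[Q(1-\beta^{-1}xE)\in\m.\]
On the other hand, property (b) gives $y_0\in A$ with $Ev=b^{1-m}y_0v$. Hence
\[Q(1-\beta^{-1}xE)=f(t_0),\qquad\text{where }f(t)=Q(1+txy_0)\text{ and }
t_0=-\beta^{-1}b^{1-m}.\]
As $xy_0\in\Ker\varphi$, the coefficients of $f-1$ lie in $\alpha\Of$, by
\eqref{eq_Q} and \eqref{eq_Gauss}. Since $\deg f\leq d$ and $|t_0|<|b|^{-m}$, we
find that $|f(t_0)-1|\leq|\alpha||b|^{-dm}<1$. This is a contradiction.

So $\psi$ descends to $\overline R$ and gives a representation $\rho$ of $R$.
The laws $\det\circ\rho$ and $D\bmod b$ take the same values on $R$, and are
therefore equal by \eqref{eq_Gauss}.
\end{proof}

\begin{coro}\label{cor_padic}
Let $\Gamma$ be a profinite group, $n\geq1$ and $c=12d^5$. For every continuous
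$d$-dimensional determinant $D$ on $\Gamma$ with values in $\Zp/p^{cn}$, there is
a continuous representation $\rho:\Gamma\to\GL_d(\Zp/p^n)$ such that
$\det\circ\rho=D\bmod p^n$.
\end{coro}

\begin{proof}
Choose an open normal subgroup $U$ such that every $\Lambda_i$ is constant on the
cosets of $U$. By Amitsur's formula (\cite[Lemma~1.12]{Chenevier}), the
coefficients of $D(\sum_jt_j\gamma_j)$ are universal polynomials in the values of
the $\Lambda_i$ on words in the $\gamma_j$. So $D$ factors through
$\Zp[\Gamma/U]$. The $p$-adic valuation of $d!$ is less than $d$, and
$(d^2+2)(3d^3n+d)\leq12d^5n$. So Theorem~\ref{thm_main}(ii) applies with
$b=p^n$.
\end{proof}

\section{The loss of precision}
\label{Loss}

In dimension $2$, explicit formulas give a much better constant.

\begin{thm}\label{thm_two}
Suppose that $2\in\Of^\times$. Let $R$ be a finitely generated $\Of$-algebra,
$0\neq b\in\m$, and $D$ be a $2$-dimensional determinant on $R$ modulo $b^3$.
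Then $D\bmod b$ comes from a morphism $R\to M_2(\Of/b)$.
\end{thm}

\begin{proof}
As $2$ is invertible, it suffices to find a morphism with trace $T\bmod b$. We
may assume that $\Ker D=0$. Let $R^0$ be the module of elements of trace $0$, so
that $R=(\Of/b^3)\oplus R^0$. On $R^0$, set $\ip{x,y}=T(xy)/2$ and
$[x,y,z]=T(xyz)/2$. The Cayley--Hamilton identity gives $xy+yx=2\ip{x,y}$. In
particular $[x,y,z]$ is alternating, and $R$ is a finitely generated module. The
following identities hold for $2\times2$ matrices of trace $0$, hence on $R^0$
by Theorem~\ref{thm_Vac}:
\begin{align}
[x_1,x_2,x_3][y_1,y_2,y_3]&=-\det(\ip{x_i,y_j}),\label{eq_1}\\
\ip{u,w}[x,y,z]&=\ip{u,x}[w,y,z]+\ip{u,y}[x,w,z]+\ip{u,z}[x,y,w],\label{eq_2}\\
T(xyzw)/2&=\ip{x,y}\ip{z,w}-\ip{x,z}\ip{y,w}+\ip{x,w}\ip{y,z}.\label{eq_3}
\end{align}
Below we lift elements of $\Of/b^3$ to $\Of$ before dividing them. All our
denominators have absolute value greater than $|b|^2$, so the quotients are well
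defined in $K/b\Of$.

If $\ip{\ ,\ }$ vanishes modulo $b$, then $\chi=T/2$ is multiplicative modulo
$b$, and we take $\chi\oplus\chi$. Otherwise, choose $u\in R^0$ such that
$\ip{u,u}$ divides all the values of the form, and write $\ip{u,u}=s_1^2$ with
$s_1\in\Of$. Then $|s_1|^2>|b|$ and $R^0=\Of u+W_1$, where $W_1$ is finitely
generated and orthogonal to $u$.

Suppose that the form vanishes modulo $b$ on $W_1$. Define
\[\chi_\pm(x)=\frac{T(x)}2\pm\frac{T(xu)}{2s_1}.\]
These linear maps send $1$ to $1$, $u$ to $\pm s_1$, and $W_1$, $uW_1$, $W_1u$ to
$0$. For $w,w'\in W_1$, identity \eqref{eq_1} gives
\[|[w,w',u]|^2\leq\max(|s_1b|^2,|b|^3)=|s_1b|^2,\]
so $\chi_\pm(ww')\equiv0\pmod b$. As $u^2=s_1^2$, the maps $\chi_\pm$ are
morphisms $R\to\Of/b$, and we take $\chi_+\oplus\chi_-$.

In the remaining case, choose $v\in W_1$ such that $\ip{v,v}=s_2^2$ divides all
the values of the form on $W_1$. Then $|s_2|^2>|b|$ and $R^0=\Of u+\Of v+W$,
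with $W$ orthogonal to $u$ and $v$. Let
$\tau_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\tau_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and define
\[\rho(x)=\frac{T(x)}2+\frac{T(xu)}{2s_1}\tau_1+\frac{T(xv)}{2s_2}\tau_2
-\frac{T(xuv)}{2s_1s_2}\tau_1\tau_2.\]
Then $\rho(1)=1$, $\rho(u)=s_1\tau_1$ and $\rho(v)=s_2\tau_2$. For $w\in W$, we
have $\rho(w)=-\lambda(w)\tau_1\tau_2$, where $\lambda(w)=[w,u,v]/(s_1s_2)$. By
\eqref{eq_1},
\[\lambda(w)\lambda(w')\equiv-\ip{w,w'}\pmod b\qquad\text{for }w,w'\in W.\]
So $\lambda$ is integral, and $\rho$ is a linear map $R\to M_2(\Of/b)$ with
trace $T$. By \eqref{eq_2}, both $s_2^2[w,w',u]$ and $s_1^2[w,w',v]$ vanish
modulo $b^3$. Together with \eqref{eq_3}, this gives, modulo $b$,
\[\rho(ww')=\ip{w,w'},\quad \rho(uw)=-s_1\lambda(w)\tau_2,\quad
\rho(vw)=s_2\lambda(w)\tau_1,\quad\rho(uv)=s_1s_2\tau_1\tau_2.\]
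In each case, the right side is the product of the images of the two factors.
The other products follow from $xy+yx=2\ip{x,y}$. So $\rho$ is multiplicative.
\end{proof}

The proof of Corollary~\ref{cor_padic} shows that this applies to continuous
determinants on profinite groups. We now bound the loss from below.

\begin{prop}\label{prop_lower}
Suppose either that $d=2$, $p$ is odd and $e=3$, or that $d\geq2$, $p>2d$ and
$e=\lfloor d/2\rfloor+1$. For every $n\geq1$, there exist a finite group $\Gamma$
and a $d$-dimensional determinant $D$ on $\Gamma$ with values in $\Z/p^{en}$
having the following property. If $b\in\Zp$ and $|p^{en}|\leq|b|<|p^n|$, then
$D\bmod b$ does not come from a representation $\Gamma\to\GL_d(\Zp/b)$.
\end{prop}

\begin{proof}
Let $\eta=p^n$ and $C=\Z/\eta^e$. By \cite[Proposition~1.29]{Chenevier}, under
our hypotheses on $p$, a central linear form $T$ with $T(1)=d$ is the trace of a
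determinant as soon as it satisfies the Frobenius identity. This is the
vanishing of the signed sum, over the permutations of $d+1$ arguments, of the
products of $T$ along cycles. It is multilinear, and it holds automatically when
one argument is $1$.

In the second case, let $R$ be the free $C$-algebra on $x_1,\ldots,x_{d^2}$
modulo the words of length $3$. Set $T(1)=d$, $T(x_i)=0$ and
$T(x_ix_j)=\eta\delta_{ij}$. Evaluate the identity on nonempty words. A term
containing a cycle of length at least $3$ is zero. Every other term has at least
$e$ factors, all divisible by $\eta$. So the identity holds.

In the first case, let $R$ be the Clifford algebra over $C$ on $x_1,\ldots,x_4$
with $x_ix_j+x_jx_i=2\eta\delta_{ij}$. Let $T$ be twice the coefficient of $1$ in
the basis of ordered monomials. For basis monomials $x,y,z\neq1$, the identity
reads $T(xyz)+T(xzy)=0$. Both terms vanish unless each generator that occurs does
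so in exactly two of $x,y,z$. If three or more generators occur, both terms are
divisible by $\eta^3$. Otherwise $\{x,y,z\}=\{x_i,x_j,x_ix_j\}$ for some $i<j$,
and these elements anticommute. So the identity holds again.

Take $\Gamma=R^\times$, and suppose that $\rho:\Gamma\to\GL_d(\Zp/b)$ has trace
$T$. Lift $\rho(1+x_i)-1$ to $X_i\in M_d(\Zp)$ for $1\leq i\leq d^2$, and set
$X_0=1$. Modulo $b$, the matrix $(\Tr(X_iX_j))_{0\leq i,j\leq d^2}$ is diagonal.
Its first diagonal entry is a unit, and the others are unit multiples of $\eta$.
Since $|b|<|\eta|$, this matrix is invertible over $\Qp$. This is impossible, as
$d^2+1$ elements of $M_d(\Qp)$ are linearly dependent.
\end{proof}

\begin{ex}\label{ex_Hecke}
Let $\mathbb{T}$ be a finite commutative $\Z_p$-algebra, and let $J$ be an ideal
with $J^N=0$. Suppose given a continuous $d$-dimensional determinant on a Galois
group, with values in $\mathbb{T}/J$. Let $c=12d^5$, or $c=3$ if $d=2$ and $p$
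is odd. Any morphism $f:\mathbb{T}\to\Zp/p^{Ncn}$ sends $J$ into $(p^{cn})$. So
the image of the determinant under $f$ comes, modulo $p^n$, from a continuous
representation over $\Zp/p^n$.

This applies with $d=2$ and $J=0$ to the algebra generated by the Hecke operators
away from $p$ and the level on a space of classical modular forms. It also
applies to the Hecke algebras of torsion cohomology in
\cite[Theorem~5.4.1]{Scholze}, where $N$ depends only on $d$ and the degree of
the number field. No condition at the maximal ideal is needed in either case.
\end{ex}

\section{Pseudocharacters with values in a reductive group}
\label{Red}

Let $G$ be a split reductive group scheme over $\Z$, and fix a closed embedding
$G\subset\SL_N$. Recall that a \emph{$G$-pseudocharacter} $\Theta$ of $\Gamma$
with values in a ring $C$ consists of ring morphisms $\Theta_s$ from
$\Z[G^s]^G$ to the ring of functions $\Gamma^s\to C$, compatible with reindexing
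and multiplying the variables (\cite[Definition~4.1]{BHKT}). For $\Gamma$
profinite and $C$ discrete, it is continuous if all these functions are locally
constant.

We use two results from the paper \cite{BHKT} of B\"ockle, Harris, Khare and
Thorne. First, over an algebraically closed field, every $G$-pseudocharacter of
an abstract group comes from a $G$-completely reducible morphism
(\cite[Theorem~4.5]{BHKT}, following \cite[Proposition~11.7]{Lafforgue}).
Second, a continuous morphism from a profinite group to $G(\Qp)$ can be
conjugated into $G(\Zp)$ (\cite[Theorem~4.8]{BHKT}).

\begin{lemma}\label{lemma_int}
Let $L$ be an algebraically closed field of characteristic $0$, and let
$V\neq L$ be a valuation ring of $L$, of any rank. Let $g_1,\ldots,g_r\in G(L)$,
and suppose that $\sum_jVg_j\subset M_N(L)$ is stable under multiplication. Then
the tuple $(g_j)$ is $G(L)$-conjugate to a tuple in $G(V)$.
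\end{lemma}

\begin{proof}
Suppose first that $(L,V)=(\Qp,\Zp)$. The $g_j$ are defined over a finite
extension of $\mathbb{Q}_p$ and generate a bounded monoid. They have determinant
$1$, so the closure of this monoid is a compact group, and the second result
above applies.

For fixed $r$, the lemma is a first-order sentence about valued fields. It holds
for every $\Qp$, and hence for a nonprincipal ultraproduct of these fields, whose
residue characteristic is $0$. The general case follows from Robinson's theorem
(\cite{Robinson}): the theory of algebraically closed nontrivially valued fields
with given characteristic and residue characteristic is complete.
\end{proof}

\begin{thm}\label{thm_G}
For every $s\geq1$, there is an integer $c=c(G,s)$ with the following property.
Let $p$ be a prime, $n\geq1$, and $\Theta$ be a continuous $G$-pseudocharacter of
a profinite group $\Gamma$ with values in $\Zp/p^{cn}$. Then there is a
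continuous morphism $\rho:\Gamma\to G(\Zp/p^n)$ such that
\[f(\rho(\gamma_1),\ldots,\rho(\gamma_s))=
\Theta_s(f)(\gamma_1,\ldots,\gamma_s)\bmod p^n\]
for all $f\in\Z[G^s]^G$ and $\gamma_1,\ldots,\gamma_s\in\Gamma$.
\end{thm}

\begin{proof}
Suppose not. For each $i\geq1$, choose a counterexample
$(p_i,n_i,\Gamma_i,\Theta^{(i)})$ to the statement with $c=i$. Fix a nonprincipal
ultrafilter on the positive integers. Let $\Gamma$ and $O$ be the ultraproducts
of the $\Gamma_i$ and of the $\overline{\Z}_{p_i}$, and let $q\in O$ be the class
of $(p_i^{n_i})$. Then $O$ is a valuation ring with algebraically closed fraction
field. The ideal $\p=\bigcap_jq^jO$ is prime, and it is also the maximal ideal of
$O_\p=O[1/q]$. The field $L=O_\p/\p$ is algebraically closed, and $V=O/\p$ is a
proper valuation ring of $L$. Every nonzero integer divides a power of $q$, so
$L$ has characteristic $0$.

The class of $(p_i^{in_i})$ lies in $\p$, so the $\Theta^{(i)}$ define a
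$V$-valued $G$-pseudocharacter of $\Gamma$. It comes from a $G$-completely
reducible morphism $\rho:\Gamma\to G(L)$. As $L$ has characteristic $0$, the span
of $\rho(\Gamma)$ in $M_N(L)$ is a semisimple algebra on which the trace pairing
is nondegenerate. Let $r$ be its dimension.

Choose locally constant lifts $T_i:\Gamma_i\to\overline{\Z}_{p_i}$ of
$\Theta^{(i)}_1(\Tr)$. Their ultraproduct $T:\Gamma\to O$ lifts $\Tr\circ\rho$.
Each $T_i$ takes finitely many values. So we can choose
$\gamma_1,\ldots,\gamma_r\in\Gamma$ such that the Gram determinant
$\Delta=\det(T(\gamma_j\gamma_l))$ divides that of every other $r$-tuple. Then
$\Delta\notin\p$, and the $\rho(\gamma_j)$ form a basis of the span of
$\rho(\Gamma)$. Write
\[\rho(\gamma)=\sum_j\lambda_j(\gamma)\rho(\gamma_j).\]
Replacing $\gamma_j$ with $\gamma$ multiplies the image of $\Delta$ in $L$ by
$\lambda_j(\gamma)^2$, so $\lambda_j(\gamma)\in V$. By Lemma~\ref{lemma_int}, we
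may conjugate $\rho$ so that all the $\rho(\gamma_j)$ lie in $G(V)$. Then
$\rho(\Gamma)\subset G(V)$.

Lift the basis dual to $(\rho(\gamma_j))$ for the trace pairing to matrices
$h_j\in M_N(O_\p)$, and set
\[\widetilde\rho(\gamma)=\sum_jT(\gamma\gamma_j)h_j.\]
This matrix reduces to $\rho(\gamma)$ modulo $\p$, so it lies in $M_N(O)$. The
formula shows that $\widetilde\rho$ is the ultraproduct of locally constant maps
$\widetilde\rho_i:\Gamma_i\to M_N(\overline{\mathbb{Q}}_{p_i})$.

Since $\p\subset qO$, the reduction of $\widetilde\rho$ modulo $q$ is a morphism
$\Gamma\to G(O/q)$, and it satisfies the equality of the theorem for every $f$.
The ring $\Z[G^s]^G$ is finitely generated (\cite{Seshadri}). So these
properties, together with the integrality of $\widetilde\rho$, amount to finitely
many first-order conditions. By \L o\'s's theorem, they hold for some
$\widetilde\rho_i$. This contradicts the choice of $\Theta^{(i)}$.
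\end{proof}

\begin{rmk}
For $G=\GL_d$, Emerson and Morel (\cite[Theorem~4.1]{EM}) identify
$G$-pseudocharacters with determinants, compatibly with representations. So
Corollary~\ref{cor_padic} allows us to take $c=12d^5$ for all $s$ at once. For
general $G$, our proof does not show that $c$ can be chosen independently of $s$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BC}
J.~Bella\"iche and G.~Chenevier.
\newblock {\em Families of Galois representations and Selmer groups}.
\newblock Ast\'erisque 324, 2009.

\bibitem{BCKL}
J.~Bella\"iche, G.~Chenevier, C.~Khare, and M.~Larsen.
\newblock Converging sequences of $p$-adic Galois representations and density
theorems.
\newblock {\em Int. Math. Res. Not.}, 2005. arXiv:math/0406102.

\bibitem{BHKT}
G.~B\"ockle, M.~Harris, C.~Khare, and J.~A. Thorne.
\newblock $\hat G$-local systems on smooth projective curves are potentially
automorphic.
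\newblock {\em Acta Math.}, 223(1):1--111, 2019.

\bibitem{Breuillard}
E.~Breuillard.
\newblock On the joint spectral radius.
\newblock arXiv:2103.09089, 2021.

\bibitem{CKW}
I.~Chen, I.~Kiming, and G.~Wiese.
\newblock On modular Galois representations modulo prime powers.
\newblock {\em Int. J. Number Theory}, 9(1):91--113, 2013.

\bibitem{Chenevier}
G.~Chenevier.
\newblock The $p$-adic analytic space of pseudocharacters of a profinite group
and pseudorepresentations over arbitrary rings.
\newblock In {\em Automorphic forms and Galois representations, Volume 1}, pages
221--285. Cambridge University Press, 2014.

\bibitem{EM}
K.~Emerson and S.~Morel.
\newblock Comparison of different definitions of pseudocharacters.
\newblock arXiv:2310.03869, 2023.

\bibitem{Lafforgue}
V.~Lafforgue.
\newblock Chtoucas pour les groupes r\'eductifs et param\'etrisation de
Langlands globale.
\newblock {\em J. Am. Math. Soc.}, 31(3):719--891, 2018.

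\bibitem{Nyssen}
L.~Nyssen.
\newblock Pseudo-repr\'esentations.
\newblock {\em Math. Ann.}, 306:257--283, 1996.

\bibitem{OW}
A.~Ophir and A.~Weiss.
\newblock On Ribet's lemma for $\mathrm{GL}_2$ modulo prime powers.
\newblock arXiv:2111.01559, 2021.

\bibitem{Robinson}
A.~Robinson.
\newblock {\em Complete theories}.
\newblock North-Holland, Amsterdam, 1956.

\bibitem{Rouquier}
R.~Rouquier.
\newblock Caract\'erisation des caract\`eres et pseudo-caract\`eres.
\newblock {\em J. Algebra}, 180:571--586, 1996.

\bibitem{Rowen}
L.~H. Rowen.
\newblock {\em Polynomial identities in ring theory}.
\newblock Academic Press, New York, 1980.

\bibitem{Scholze}
P.~Scholze.
\newblock On torsion in the cohomology of locally symmetric varieties.
\newblock {\em Ann. of Math. (2)}, 182(3):945--1066, 2015.

\bibitem{Schutz}
M.~P. Sch\"utzenberger.
\newblock On the definition of a family of automata.
\newblock {\em Information and Control}, 4:245--270, 1961.

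\bibitem{Seshadri}
C.~S. Seshadri.
\newblock Geometric reductivity over arbitrary base.
\newblock {\em Adv. Math.}, 26:225--274, 1977.

\bibitem{Taylor}
R.~Taylor.
\newblock Galois representations associated to Siegel modular forms of low
weight.
\newblock {\em Duke Math. J.}, 63(2):281--332, 1991.

\bibitem{Vaccarino}
F.~Vaccarino.
\newblock Homogeneous multiplicative polynomial laws are determinants.
\newblock {\em J. Pure Appl. Algebra}, 213(7):1283--1289, 2009.

\bibitem{Wiles}
A.~Wiles.
\newblock On ordinary $\lambda$-adic representations associated to modular
forms.
\newblock {\em Invent. Math.}, 94(3):529--573, 1988.

\end{thebibliography}

\end{document}
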